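\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rsup}{\mathcal{R}_{\mathrm{sup}}}
\newcommand{\Rpre}{\mathcal{R}_{\mathrm{pre}}}
\newcommand{\Rbm}{\mathcal{R}_{\mathrm{BM}}}

\begin{document}

\title{A Short Proof of the Capacity Theorem for Nested Message Sets over Combination Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source sends a common message to all receivers of a combination network, and a private message to some of them. Saeedi Bidokhti, Prabhakaran, and Diggavi found the capacity region when at most three receivers (the public receivers) ask for the common message alone and the number of other receivers is arbitrary. They described the region by two feasibility problems, one from pre-encoding and one from block Markov encoding. A short, self-contained proof of their theorem is given, covering both descriptions. For the converse, a solution of both feasibility problems is written down explicitly: it is the information diagram of the public receivers' signals, with one parameter adjusted. For achievability, a negative rate-split parameter is read as a number of parity checks, and a single counting argument replaces the separate analyses of the earlier schemes. An example with four public receivers shows that the restriction to three cannot be removed.
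\end{abstract}

\begin{IEEEkeywords}
Network Coding, Combination Networks, Nested Message Sets, Superposition Coding, Sub-modularity
\end{IEEEkeywords}

\section{Introduction}

K\"orner and Marton solved the problem of broadcasting two nested messages to two receivers \cite{KM77}. Much less is known for more receivers, and combination networks \cite{NY04} are a natural class on which to study the question. When every subset of the receivers has its own message, the capacity region of the three-receiver combination network was found by Grokop and Tse \cite{GT08}. Salimi, Liu, and Cui later derived that converse from inequalities for sub-modular functions \cite{SLC13}.

For two nested messages, Saeedi Bidokhti, Prabhakaran, and Diggavi \cite{SPD12,SPD} allowed any number of private receivers, which decode both messages. They showed that linear superposition coding is optimal for two public receivers \cite[Theorem 3]{SPD}. Their main result is that, for up to three public receivers, the capacity region equals the region of a pre-encoding scheme and also that of a block Markov scheme \cite[Theorems 4 and 5]{SPD}. Salman and Varanasi \cite{SV18,SV20} rederived and extended the result for two public receivers, starting from inner bounds for general broadcast channels. In \cite{SV18} they also achieved the rate pairs of two examples of \cite{SPD} without pre-encoding or block Markov encoding, and suggested that the latter may be unnecessary. For three public receivers, we know of no proof other than the original one.

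That proof is long in both directions. Achievability goes through structured matrices, auxiliary flow networks and the sparse zeros lemma, with a further matching argument and backward decoding for the block Markov scheme. The converse first relaxes the feasibility problem by an iterative case analysis. It then treats every inequality that Fourier-Motzkin elimination could produce, using the multi-set compressions of Balister and Bollob\'as \cite{BB12}, a double counting argument over a table of decompressions, and a termination argument on graphs.

In this paper, we prove Theorems 3--5 of \cite{SPD} using only Fano's inequality, basic properties of entropy, and the expected number of solutions of a random linear system. There are two new steps. The first is a formula that turns the entropies of any good code into a solution of the feasibility problems (Lemma~\ref{lem:main}), so that no variables need to be eliminated. The second is a one-block linear code whose rate-region contains all three inner bounds of \cite{SPD} for combination networks, for any number of public receivers (Theorem~\ref{thm:ach}).

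The rate-regions, the superposition structure of the code, and the outer bound in Lemma~\ref{lem:outer} come from \cite{SPD}. Our formula is a modification of Yeung's $I$-measure \cite{Yeung91}. The parity checks are a linear counterpart of Marton's binning \cite{Marton79}, which Romero and Varanasi \cite{RV20} combined with superposition over a partially ordered family of messages. The counting is in the style of Varshamov's bound \cite{Var57}. None of these works is needed to check the proofs.

\subsection{Communication Setup}

A combination network has a source, a set $\e$ of $d$ \textit{resources}, and $K$ receivers. In each use of the network, the source places one symbol of $\F_q$ on each resource. Each receiver observes a fixed subset of the resources without noise. The receivers in $\I_1=\{1,\ldots,m\}$ are \textit{public} and those in $\I_2=\{m+1,\ldots,K\}$ are \textit{private}.

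The messages $W_1$ and $W_2$ are independent and uniform. A code of block length $n$ maps them to a sequence $X_e^n\in\F_q^n$ for each resource $e$. From its observation $Y_j^n$, receiver $j$ must decode $W_1$, and also $W_2$ if it is private. Logarithms are to base $q$. A pair $(R_1,R_2)$ is \textit{achievable} if there are codes with $n\to\infty$ for which $H(W_1)/n\to R_1$, $H(W_2)/n\to R_2$, and the error probability tends to zero. The achievable pairs form a closed set $\C$, the capacity region.

\subsection{Organization of the Paper}

Section~\ref{sec:ideas} explains both new steps on one example, and Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:ach} defines the rate-regions and proves achievability. Section~\ref{sec:opt} states and proves the capacity theorem, and ends with the example for four public receivers. Section~\ref{sec:conclusion} concludes.

\section{Main Ideas at a Glance}
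\label{sec:ideas}

The rate-regions have one parameter $\alpha_\s$ for each set $\s$ of public receivers. When these are non-negative, $\alpha_\s$ is the rate of the part of $W_2$ that may affect the receivers in $\s$ and no other public receiver. With three public receivers, negative values are sometimes needed.

\begin{example}
We use the network of \cite[Example 2]{SPD}. There are three resources. Public receiver $i\in\{1,2,3\}$ observes resource $i$, and each pair of resources is observed by one private receiver. The rate pair $(0,2)$ is achieved by sending a uniform solution of
\[
x_1+x_2+x_3=0.
\]
The corresponding parameters are $\alpha_{\{1\}}=\alpha_{\{2\}}=\alpha_{\{3\}}=1$ and $\alpha_\phi=-1$, the others being zero. We read them as three symbols subject to one parity check. Our encoding scheme treats every negative parameter in this way.

Now suppose that the code is given and the parameters are to be found. Draw the information diagram of $Y_1,Y_2,Y_3$, and identify each cell with the set $\s$ of circles that contain it. The diagram has $-1$ in the center, $1$ in each cell of two circles, and $0$ in each cell of one circle. A negative center is not allowed in the feasibility problems. So we add $c$ to the center, subtract $c$ from each cell of two circles, and add $c$ to each cell of one circle. This does not change the weight of any circle, or of any union of two circles. Taking $c=1$ gives $\alpha_{\{i\}}=1$, and the requirement that the parameters sum to $R_2=2$ gives $\alpha_\phi=-1$.
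\end{example}

The converse shows that this adjustment works for every code on every network with three public receivers. One conditions on $W_1$, and raises the center to the entropy of the resources that all three receivers share, if it lies below that value.

\section{Notation}
\label{sec:notation}

We mostly keep the notation of \cite{SPD}. The \textit{type} of a resource is the set of public receivers that observe it. The empty type is written $\phi$. For a family $\Lambda\subseteq 2^{\I_1}$, let $\Lambda^c=2^{\I_1}\setminus\Lambda$, and let $\e_\Lambda$ be the set of resources with type in $\Lambda$. The sequences sent on them are $X^n_\Lambda$, and $\e_{\Lambda,p}$ is the part of $\e_\Lambda$ that private receiver $p$ observes. Receiver $j$ observes $d_j$ resources in all. For real numbers $\alpha_\s$, we write $\alpha(\Lambda)=\sum_{\s\in\Lambda}\alpha_\s$. Finally, let
\[
\Omega=2^{\I_1}\setminus\{\phi\},\qquad
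\Gamma_i=\{\s\subseteq\I_1: i\in\s\}\quad(i\in\I_1),\qquad
\Gamma_p=2^{\I_1}\quad(p\in\I_2).
\]
Every resource of receiver $j$ has its type in $\Gamma_j$, and $Y_i^n=X^n_{\Gamma_i}$ for $i\in\I_1$.

\begin{definition}[Saturated families]
A family $\Lambda\subseteq 2^{\I_1}$ is \textit{(superset) saturated} if $\s\in\Lambda$ and $\s\subseteq\mathcal{T}\subseteq\I_1$ imply $\mathcal{T}\in\Lambda$.
\end{definition}

The empty family $\emptyset$ and all $\Gamma_j$ are saturated. Every saturated family other than $2^{\I_1}$ is contained in $\Omega$.

\begin{definition}[Polymatroids]
A real function $f$ on the families $\Lambda\subseteq 2^{\I_1}$ is a \textit{polymatroid} if $f(\emptyset)=0$, $f$ is non-decreasing under inclusion, and $f$ is sub-modular:
\[
f(\Lambda\cup\Lambda')+f(\Lambda\cap\Lambda')\le f(\Lambda)+f(\Lambda').
\]
\end{definition}

\section{A Linear Encoding Scheme with Parity Checks}
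\label{sec:ach}

The number $m$ of public receivers is arbitrary in this section.

\subsection{The rate-regions}

Let $\R$ be the set of non-negative pairs $(R_1,R_2)$ for which there are real numbers $\alpha_\s$, $\s\subseteq\I_1$, that satisfy the following.
\begin{align}
&\text{Structural constraints:}\nonumber\\
&\qquad \alpha(\Lambda)\ge 0, &&\forall\Lambda\text{ saturated},\label{c1}\\
&\qquad \alpha(2^{\I_1})=R_2.\label{c2}\\
&\text{Constraints at public receivers:}\nonumber\\
&\qquad R_1+\alpha(\Gamma_i)\le d_i, &&\forall i\in\I_1.\label{c3}\\
&\text{Constraints at private receivers:}\nonumber\\
&\qquad R_2\le\alpha(\Lambda)+|\e_{\Lambda^c,p}|, &&\forall\Lambda\text{ saturated},\ \forall p\in\I_2,\label{c4}\\
&\qquad R_1+R_2\le d_p, &&\forall p\in\I_2.\label{c5}
\end{align}
The regions of \cite{SPD} are obtained by adding some of the constraints
\begin{align}
&\alpha_\s\ge0, &&\forall\s\in\Omega,\label{c6}\\
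&\alpha_\phi\ge0,\label{c7}\\
&\alpha(\Gamma_i)\le\alpha(\Lambda)+|\e_{\Gamma_i\setminus\Lambda}|, &&\forall\Lambda\subseteq\Gamma_i\text{ saturated},\ \forall i\in\I_1.\label{c8}
\end{align}
Note that \eqref{c2} and \eqref{c6} imply \eqref{c1}, since $R_2\ge0$.
\begin{itemize}
\item Adding \eqref{c6} and \eqref{c7} gives the superposition region $\Rsup$ \cite[Proposition 1]{SPD}.
\item Adding \eqref{c6} gives the pre-encoding region $\Rpre$ \cite[Theorem 1]{SPD}.
\item Adding \eqref{c8} gives the block Markov region $\Rbm$ \cite[Theorem 2]{SPD}.
\end{itemize}
All three are therefore subsets of $\R$.

\subsection{The encoding scheme: an achievable region}

\begin{theorem}
\label{thm:ach}
Over every combination network, each rate pair in $\R$ is achievable by zero-error linear codes.
\end{theorem}

\begin{proof}
The constraints have integer coefficients, so their rational solutions $(R_1,R_2,\alpha)$ are dense among all solutions. It is thus enough to treat a rational solution. Grouping $N$ uses of the network into one multiplies all rates and all numbers of resources by $N$, so we may assume that $R_1$, $R_2$ and the $\alpha_\s$ are integers. Grouping $\ell$ uses in a different way, we let each resource carry one symbol of $\F_Q$, where $Q=q^\ell$. We take $Q>2KL+1$, where $L$ is the number of saturated families. Write $\alpha_\s^{+}=\max(\alpha_\s,0)$ and $\alpha_\s^{-}=\max(-\alpha_\s,0)$.

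\textit{Encoding.} Consider vectors $z=(z_\s)_{\s\subseteq\I_1}$ with $z_\s\in\F_Q^{\alpha_\s^+}$, and let $z_{\s\star}=(z_\mathcal{T})_{\mathcal{T}\supseteq\s}$. For each $\s$, impose $\alpha_\s^-$ \textit{checks of type} $\s$, each of the form $h\cdot z_{\s\star}=0$. By \eqref{c2}, the vectors that pass all checks form a space of dimension at least $R_2$. Map $W_2\in\F_Q^{R_2}$ linearly and injectively to a vector $z$ in this space. With $w=W_1\in\F_Q^{R_1}$, send
\[
x_e=b_e\cdot w+g_e\cdot z_{\s\star}
\]
on each resource $e$ of type $\s$. All entries of all the vectors $h$, $b_e$, $g_e$ are drawn independently and uniformly from $\F_Q$.

\textit{Decoding.} Since $\Gamma_j$ is saturated, the symbols of receiver $j$ and the checks with type in $\Gamma_j$ depend only on $w$ and $(z_\s)_{\s\in\Gamma_j}$. Call a value $(w,v)$ of these variables \textit{bad for} $j$ if it makes all these symbols and checks vanish, and either
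\begin{enumerate}
\item[(i)] $w\neq0$, or
\item[(ii)] $j$ is private, $w=0$, and $v\ne0$.
\end{enumerate}
If receiver $j$ observes the same symbols under two message pairs that it must tell apart, then the difference of the corresponding values is bad for $j$. So a code without bad values has zero error.

\textit{Counting.} Fix $j$. We sort the values $(w,v)$ by the family
\[
\Lambda=\{\s\in\Gamma_j: v_{\s\star}=0\},
\]
which is saturated. At most $Q^{\alpha^+(\Gamma_j\setminus\Lambda)}$ vectors $v$ give the same $\Lambda$. For fixed $(w,v)$, the symbols and checks are independent random variables, because they use different coefficients. Those with type in $\Gamma_j\setminus\Lambda$ are uniform on $\F_Q$. If $w\neq0$, all $d_j$ symbols are uniform.

For a given $\Lambda$, the expected number of bad values of kind (i) is therefore at most
\[
Q^{R_1+\alpha^+(\Gamma_j\setminus\Lambda)}\,Q^{-\alpha^-(\Gamma_j\setminus\Lambda)-d_j}
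=Q^{R_1+\alpha(\Gamma_j)-d_j}\,Q^{-\alpha(\Lambda)}\le1.
\]
Here we used \eqref{c1}, together with \eqref{c3} if $j$ is public, or \eqref{c2} and \eqref{c5} if $j$ is private. For a private receiver $p$, the expected number of kind (ii) is at most
\[
Q^{\alpha^+(\Lambda^c)}\,Q^{-\alpha^-(\Lambda^c)-|\e_{\Lambda^c,p}|}
=Q^{R_2-\alpha(\Lambda)-|\e_{\Lambda^c,p}|}\le1,
\]
by \eqref{c2} and \eqref{c4}. Summing over $\Lambda$ and $j$, we find that some choice of the coefficients has at most $2KL<Q-1$ bad values in total. But the $Q-1$ non-zero multiples of a bad value are distinct and bad. This choice therefore has no bad values.
\end{proof}

\begin{remark}
A check can be viewed as one of the virtual resources of \cite[Section V]{SPD}, forced to carry the symbol $0$. Its content then need not be forwarded in a later block. Our field is larger than the one in \cite{SPD}, where $Q>K$ suffices, but this affects only the block length.
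\end{remark}

\section{Optimality Results}
\label{sec:opt}

We now prove the capacity theorem of Saeedi Bidokhti, Prabhakaran, and Diggavi. The statement includes Theorems 3, 4 and 5 of \cite{SPD}.

\begin{theorem}
\label{thm:main}
For a combination network with $m\le3$ public receivers and any number of private receivers,
\[
\C=\Rpre=\Rbm=\R.
\]
If $m\le2$, then also $\C=\Rsup$.
\end{theorem}

\subsection{Outer bound}

The first step is the standard one, and follows \cite[Section VI]{SPD}.

\begin{lemma}
\label{lem:outer}
If $(R_1,R_2)\in\C$, then \eqref{c5} holds, and there is a polymatroid $f$ such that, for all $i\in\I_1$, $p\in\I_2$ and $\Lambda\subseteq2^{\I_1}$,
\begin{align}
R_1+f(\Gamma_i)&\le d_i,\label{o1}\\
R_2&\le f(\Lambda)+|\e_{\Lambda^c,p}|,\label{o2}\\
f(\Gamma_i)&\le f(\Lambda)+|\e_{\Gamma_i\setminus\Lambda}|,\label{o3}\\
f(\Omega)&\le R_2.\label{o4}
\end{align}
\end{lemma}

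\begin{proof}
Take codes that achieve $(R_1,R_2)$, and set $f_n(\Lambda)=\frac1nH(X^n_\Lambda|W_1)$. Each $f_n$ is a polymatroid with values in $[0,d]$, so a subsequence converges to a polymatroid $f$. Each resource carries entropy at most $n$. Hence, by Fano's inequality,
\begin{align*}
nR_1+nR_2&\le H(Y_p^n)+o(n)\le nd_p+o(n),\\
nR_1&\le H(Y_i^n)-H(Y_i^n|W_1)+o(n)\le nd_i-nf_n(\Gamma_i)+o(n),\\
nR_2&\le H(Y_p^n|W_1)+o(n)\le nf_n(\Lambda)+n|\e_{\Lambda^c,p}|+o(n).
\end{align*}
The last step holds because every resource of $p$ lies in $\e_\Lambda$ or in $\e_{\Lambda^c,p}$. In the same way, $f_n(\Gamma_i)\le f_n(\Lambda)+|\e_{\Gamma_i\setminus\Lambda}|$. Finally, $nf_n(\Omega)\le H(W_2)$, since the transmitted sequences are functions of the messages. The claims follow in the limit.
\end{proof}

\subsection{A sub-modularity lemma}

The inequalities \eqref{o1}--\eqref{o3} are \eqref{c3}, \eqref{c4} and \eqref{c8} with $f$ in place of $\alpha$. They remain true if we increase $f$ while keeping the values $f(\Gamma_i)$ fixed. The next lemma makes $f$ additive in this way.

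\begin{lemma}
\label{lem:main}
Let $m\le3$ and let $f$ be a polymatroid. There are numbers $\alpha_\s\ge0$, $\s\in\Omega$, such that
\begin{equation}
\alpha(\Lambda)\ge f(\Lambda),\qquad\forall\Lambda\subseteq\Omega\text{ saturated},\label{dom}
\end{equation}
with equality whenever $\Lambda$ is a union of at most two of $\Gamma_1,\ldots,\Gamma_m$.
\end{lemma}

\begin{proof}
Non-negativity follows from the other claims. Indeed, for $\s\in\Omega$, the family $\Lambda=\bigcup_{i\in\I_1\setminus\s}\Gamma_i$ is a union of at most two of the $\Gamma_i$. It contains every proper superset of $\s$ but not $\s$ itself. So $\Lambda\cup\{\s\}$ is saturated, and
\[
\alpha_\s=\alpha(\Lambda\cup\{\s\})-\alpha(\Lambda)\ge f(\Lambda\cup\{\s\})-f(\Lambda)\ge0.
\]

We now define $\alpha$. For distinct $i,j\in\I_1$, let
\begin{equation}
u_{ij}=f(\Gamma_i)+f(\Gamma_j)-f(\Gamma_i\cup\Gamma_j)\ \ge\ f(\Gamma_i\cap\Gamma_j).\label{u}
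\end{equation}
For $m=1$, take $\alpha_{\{1\}}=f(\Gamma_1)$. For $m=2$, take $\alpha_{\{1,2\}}=u_{12}$ and $\alpha_{\{i\}}=f(\Gamma_i)-u_{12}$. Then $\alpha=f$ on $\emptyset$, $\Gamma_1$, $\Gamma_2$ and $\Gamma_1\cup\Gamma_2$, and \eqref{u} covers the only other case, $\Gamma_1\cap\Gamma_2$.

Let $m=3$, and let $(i,j,k)$ denote any permutation of $(1,2,3)$. For a real number $t$, set
\begin{equation}
\alpha_{\{1,2,3\}}=t,\qquad
\alpha_{\{i,j\}}=u_{ij}-t,\qquad
\alpha_{\{i\}}=f(\Gamma_i)-u_{ij}-u_{ik}+t.\label{formula}
\end{equation}
Write $\delta=\alpha-f$ and
\[
\Sigma_i=\Gamma_j\cup\Gamma_k,\qquad \Delta_i=\Gamma_j\cap\Gamma_k,\qquad \Theta=\Gamma_1\cap\Gamma_2\cap\Gamma_3=\{\{1,2,3\}\}.
\]
For every $t$, we have $\alpha(\Gamma_i)=f(\Gamma_i)$ and $\alpha(\Delta_i)=u_{jk}$. By \eqref{u}, it follows that
\[
\delta(\Gamma_i)=\delta(\Sigma_i)=0,\qquad \delta(\Delta_i)\ge0.
\]
Moreover, $\delta(\Theta)=t-f(\Theta)$ and $\delta(\Omega)=t-\tau$, where
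\[
\tau=f(\Omega)-f(\Gamma_1)-f(\Gamma_2)-f(\Gamma_3)+u_{12}+u_{13}+u_{23}.
\]
Choose
\begin{equation}
t=\max\{f(\Theta),\tau\}.\label{t}
\end{equation}
Then $\delta(\Theta)$ and $\delta(\Omega)$ are non-negative, and at least one of them is zero.

Only three kinds of family remain, and each is both a union and an intersection:
\begin{equation}
\begin{array}{lclcl}
\Phi_i&=&\Gamma_i\cup\Delta_i&=&\Sigma_j\cap\Sigma_k,\\[2pt]
\Psi_i&=&\Delta_j\cup\Delta_k&=&\Gamma_i\cap\Sigma_i,\\[2pt]
\Pi&=&\Psi_i\cup\Delta_i&=&\Phi_i\cap\Sigma_i.
\end{array}\label{table}
\end{equation}
To see that the list is complete, take a non-empty saturated $\Lambda\subseteq\Omega$. If it contains no singleton, it is $\Theta$, $\Delta_i$, $\Psi_i$ or $\Pi$, according as it contains zero, one, two or three pairs. If its only singleton is $\{i\}$, it is $\Gamma_i$ or $\Phi_i$. If it has two or three singletons, it is some $\Sigma_i$ or $\Omega$.

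Since $\alpha$ is additive and $f$ is sub-modular,
\begin{equation}
\delta(\Lambda\cup\Lambda')+\delta(\Lambda\cap\Lambda')\ge\delta(\Lambda)+\delta(\Lambda').\label{super}
\end{equation}
In the middle column of \eqref{table}, the two families in each row have intersection $\Theta$. If $\delta(\Theta)=0$, we apply \eqref{super} down this column and obtain, in turn, $\delta(\Phi_i)\ge0$, $\delta(\Psi_i)\ge0$ and $\delta(\Pi)\ge0$. In the right column, the two families in each row have union $\Omega$. If $\delta(\Omega)=0$, we obtain the same three inequalities from that column. This proves \eqref{dom}.
\end{proof}

\begin{remark}
When $f(\Lambda)=H(X^n_\Lambda|W_1)$, we have $u_{ij}=I(Y_i^n;Y_j^n|W_1)$, and $\tau$ is the triple mutual information of $Y_1^n,Y_2^n,Y_3^n$ given $W_1$. Setting $t=\tau$ in \eqref{formula} would give the $I$-measure \cite{Yeung91}. The choice \eqref{t} is the adjustment described in Section~\ref{sec:ideas}.
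\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:ach}, all four regions are contained in $\C$. Conversely, let $(R_1,R_2)\in\C$. Take $f$ from Lemma~\ref{lem:outer} and $(\alpha_\s)_{\s\in\Omega}$ from Lemma~\ref{lem:main}, and set
\[
\alpha_\phi=R_2-\alpha(\Omega).
\]
Then \eqref{c2} and \eqref{c6} hold, and hence so does \eqref{c1}. Lemma~\ref{lem:outer} gives \eqref{c5}. Since $\alpha(\Gamma_i)=f(\Gamma_i)$, inequality \eqref{o1} is \eqref{c3}, and \eqref{o3} with \eqref{dom} gives \eqref{c8}. For $\Lambda\subseteq\Omega$, inequality \eqref{c4} follows from \eqref{o2} and \eqref{dom}. For $\Lambda=2^{\I_1}$, it follows from \eqref{c2}. Thus $(R_1,R_2)$ lies in $\Rpre$, in $\Rbm$ and in $\R$.

If $m\le2$, then $\Omega$ is a union of at most two of the $\Gamma_i$. So $\alpha_\phi=R_2-f(\Omega)\ge0$ by \eqref{o4}, which is \eqref{c7}. Thus $(R_1,R_2)\in\Rsup$. \hfill$\square$

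\subsection{Four public receivers}

The following example is not part of the proof. The authors of \cite{SPD} knew of no network on which their block Markov scheme is sub-optimal. At the end of their Section VI, however, they give families for which their decompression lemma fails when $m=4$. We turn those families into a network on which $\C$ is strictly larger than $\R$, and hence than $\Rbm$.

\begin{example}
Let $m=4$. Take one resource for each type of size two and one for each type of size three, so that $d_i=6$ for $i\in\I_1$. There are two private receivers, and both observe the four resources whose type has size three. In addition, receiver $5$ observes the types $\{1,2\},\{1,3\},\{2,4\}$, and receiver $6$ observes the types $\{1,4\},\{2,3\},\{3,4\}$.

For $p=5,6$, let $\Lambda_p$ consist of the three pairs observed by $p$ and all sets of size at least three. This family is saturated. Counting how often each $\s$ occurs gives
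\[
\sum_{i=1}^4\alpha(\Gamma_i)=\alpha(\Omega)+\alpha(\Lambda_5)+\alpha(\Lambda_6)+\alpha_{\{1,2,3,4\}}.
\]
By \eqref{c4}, each of the first three terms on the right is at least $R_2$. By \eqref{c1}, the last is non-negative. Summing \eqref{c3} over $i$ now shows that every pair in $\R$ satisfies $4R_1+3R_2\le24$.

The pair $(4,3)$ violates this bound, yet it is achievable. Let $W_1=(a_1,a_2,a_3,a_4)$, and send $a_i$ on the resource of type $\I_1\setminus\{i\}$. For $i<j$, denote the symbol of type $\{i,j\}$ by $y_{ij}$, and put $y_{ji}=-y_{ij}$. Set $(y_{12},y_{13},y_{24})=W_2$, and choose the other three symbols so that
\begin{equation}
\sum_{j\ne i}y_{ij}=a_i-a_{i+1},\qquad i=1,2,3,4,\label{flow}
\end{equation}
where $a_5=a_1$. This is possible: the equations for $i=1,2,3$ determine $y_{14},y_{23},y_{34}$ in turn, and the fourth follows because each side of \eqref{flow} sums to zero over $i$.

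Public receiver $i$ observes $a_j$ and $y_{ij}$ for all $j\neq i$, so it finds $a_i$ from \eqref{flow}. Receiver $5$ observes both messages directly. Receiver $6$ observes $W_1$, and finds $y_{13},y_{24},y_{12}$ from the equations for $i=3,4,1$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

We proved the capacity theorem of \cite{SPD} for up to three public receivers from one linear code and the explicit parameters \eqref{formula}, \eqref{t}. The code achieves the pre-encoding and block Markov regions for any number of public receivers, with no coding across blocks. The bound $m\le3$ enters only in Lemma~\ref{lem:main}. For $m=4$ the regions considered here can all fall short of capacity, and we leave the capacity region open in that case.

\end{document}
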